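\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quantized function algebras at $q=0$:\\ highest weight vectors in type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giri and Pal proved that the irreducible representations of the crystallized
$C^*$-algebra $A_2(0)$ are exactly the $q\to0+$ limits of those of
$C(SU_q(3))$. We give a short proof, directly from the defining relations, by
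showing that every irreducible representation has a highest weight vector and
is determined by its weight. The argument treats all elements of the Weyl group
together and does not depend on the rank, so it also gives their later
classification for $A_n(0)$.
\end{abstract}
{\bf AMS Subject Classification No.:} 17B37, 20G42, 46L67.

\section{Introduction}
The work of Kashiwara (\cite{Kas}) and Lusztig (\cite{Lus}) showed that modules
over a quantized enveloping algebra become combinatorial objects at $q=0$. On
the side of function algebras, a $C^*$-algebra at $q=0$ already occurs in
Woronowicz's paper on $SU_q(2)$ (\cite{Wor}). For $A_n(q)=C(SU_q(n+1))$, Giri
\& Pal (\cite{GP1}) rescaled the generators, let $q$ tend to $0$ in the
relations, and defined $A_n(0)$ to be the universal $C^*$-algebra of the
resulting relations. Their main theorem says that for $n=2$ the limits of the
irreducible representations of $A_n(q)$ remain irreducible and inequivalent,
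and that $A_n(0)$ has no other irreducible representations.

Their proof has six cases, one for each element of the Weyl group, and proceeds
by building a basis and computing the action of the generators on it. In
\cite{GP2} they extended the theorem to all $n$ by a longer, recursive argument
based on a factorization theorem. Das \& Dey (\cite{DD}) then deduced that the
choice of reduced word is immaterial. For $q\neq0$, Soibelman's classification
(Chapter~3, \cite{KS}) uses highest weight modules, and the introduction of
\cite{GP2} leaves open whether that method can be adapted to $A_n(0)$.

We show here that it can, and that it becomes elementary at $q=0$. We work with
the products $a_J=z_{1,j_1}\cdots z_{k,j_k}$ of the generators, where
$J=\{j_1<\dots<j_k\}$. One exchange rule shows that in any word in the $a_J$
and $a_J^*$, the adjoints can be moved to the left. A cyclic common eigenvector
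of the $a_J$ therefore determines the representation and forces it to be
irreducible. In an arbitrary irreducible representation, we find such a vector
by passing $n$ times to the range of a normal partial isometry. There is no
division into cases according to the Weyl group, and no basis or intertwiner
has to be constructed. No result of \cite{GP1} or \cite{GP2} is assumed. In
Section~2 we recall the algebra and the limit representations. The theorems are
stated in Section~3 and proved in Section~4.

Several of the ideas have earlier sources. The plan of the proof is
Soibelman's. Elements analogous to the $a_J$, with relations like those of
Proposition~\ref{pr:rel}, were found by Giselsson (\cite{Gis}) for $SU(3)$ and,
using crystal bases, by Matassa \& Yuncken (\cite{MY}) for all compact
semisimple groups. Building on \cite{MY}, Sims \& Yuncken (\cite{SY}) gave a
groupoid model whose orbits correspond to the Weyl group. These three papers
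start from a concrete algebra of limit operators, and the comparison of that
algebra with the universal algebra $A_n(0)$ in \cite{DDP} draws on \cite{GP2}.
Here the relations are derived from the presentation of $A_n(0)$ itself.
Recovering a representation from a small subspace invariant under half of the
generators is a standard device for Cuntz algebras (see \cite{BJKW}).

\section{Crystallization of $A_n(q)$}
This section reviews the construction in \cite{GP1}. We write
$[k]=\{1,\dots,k\}$, $[0]=\emptyset$ and $x_+=\max\{x,0\}$. Representations are
unital, and inner products are linear in the second variable.

\subsection{The quantum group $SU_q(n+1)$}
We use the following standard facts (\cite{Koe}, \cite{KS}, \cite{PW}). For
$0<q<1$, the $C^*$-algebra $A_n(q)$ has generators $u_{i,j}$, $i,j\in[n+1]$,
and a coproduct $\Delta_q(u_{i,j})=\sum_k u_{i,k}\otimes u_{k,j}$. For $i<k$
and $j<l$, and for any $r$, one has
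\begin{gather}
u_{r,j}u_{r,l}=qu_{r,l}u_{r,j},\qquad u_{i,r}u_{k,r}=qu_{k,r}u_{i,r},\qquad
u_{i,l}u_{k,j}=u_{k,j}u_{i,l},\label{eq:q1}\\
[u_{i,j},u_{k,l}]=(q-q^{-1})u_{i,l}u_{k,j}.\label{eq:q2}
\end{gather}
Let $D_q=\sum_\sigma(-q)^{\ell(\sigma)}u_{1,\sigma(1)}\cdots
u_{n+1,\sigma(n+1)}$ be the quantum determinant, and let $D_q^{r,s}$ be the
quantum determinant of the matrix with row $r$ and column $s$ deleted. Then
\begin{equation}\label{eq:q3}
D_q=1,\qquad u_{r,s}^*=(-q)^{s-r}D_q^{r,s},\qquad
[u_{i,j},u_{r,s}^*]=0\quad(i\neq r,\ j\neq s).
\end{equation}

On $\ell^2(\mathbb N)$, with basis $e_0,e_1,\dots$, let $S$ be the left shift,
$N$ the number operator and $P_0$ the projection onto $\mathbb Ce_0$. For the
transposition $s_i=(i,i+1)\in\mathscr S_{n+1}$ there is a representation
$\psi^{(q)}_{s_i}$ given by
\[
\begin{pmatrix}u_{i,i}&u_{i,i+1}\\u_{i+1,i}&u_{i+1,i+1}\end{pmatrix}\mapsto
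\begin{pmatrix}S\sqrt{1-q^{2N}}&-q^{N+1}\\q^N&\sqrt{1-q^{2N}}S^*\end{pmatrix}
\]
and $u_{k,l}\mapsto\delta_{k,l}$ for the other generators. For
$\lambda\in(S^1)^n$ there is a character
$\chi_\lambda(u_{k,l})=\delta_{k,l}\bar\lambda_{k-1}\lambda_k$, where
$\lambda_0=\lambda_{n+1}=1$. For words $\omega$ in the $s_i$, define
\[
\psi^{(q)}_{\lambda,\emptyset}=\chi_\lambda,\qquad
\psi^{(q)}_{\lambda,\omega s_i}=
(\psi^{(q)}_{\lambda,\omega}\otimes\psi^{(q)}_{s_i})\Delta_q .
\]
By Soibelman's theorem (Theorem~6.2.7 of Chapter~3, \cite{KS}), taking all
$\lambda$ and one reduced word $\omega$ for each permutation lists the
irreducible representations of $A_n(q)$ up to equivalence. This explains the
meaning of the theorems below, but it is not used in their proof.

\subsection{The crystallized $C^*$-algebra $A_n(0)$}
Let $z_{i,j}$, $i,j\in[n+1]$, be symbols. For a subset
$J=\{j_1<\dots<j_k\}$ of $[n+1]$ with complement $\{l_{k+1}<\dots<l_{n+1}\}$,
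put
\[
a_J=z_{1,j_1}z_{2,j_2}\cdots z_{k,j_k},\qquad
c_J=z_{k+1,l_{k+1}}\cdots z_{n+1,l_{n+1}},
\]
an empty product being $1$. Note that $j_t\geq t$ and $l_r\leq r$. For $i<k$
and $j<l$, write $d=(\min\{k,l\}-\max\{i,j\})_+$. In this notation, the
relations of \cite{GP1} are
\begin{align}
z_{r,j}z_{r,l}&=0=z_{j,r}z_{l,r} &&\text{if } j<l,\label{eq:z1}\\
z_{i,l}z_{k,j}&=z_{k,j}z_{i,l} &&\text{if } i<k,\ j<l,\label{eq:z2}\\
z_{i,l}z_{k,j}&=0 &&\text{if } i<k,\ j<l,\ d=0,\label{eq:z3}\\
[z_{i,j},z_{k,l}]&=z_{i,l}z_{k,j} &&\text{if } i<k,\ j<l,\ d=1,\label{eq:z4}\\
[z_{i,j},z_{k,l}]&=0 &&\text{if } i<k,\ j<l,\ d\geq2,\label{eq:z5}\\
z_{1,1}\cdots z_{n+1,n+1}&=1,\label{eq:z6}\\
z_{r,s}^*&=\begin{cases}
a_{[r]\setminus\{s\}}\,c_{[r]}&\text{if } s\leq r,\\
a_{[r-1]}\,c_{[r-1]\cup\{s\}}&\text{if } s>r,
\end{cases}\label{eq:z7}\\
[z_{i,j},z_{r,s}^*]&=0 &&\text{if } i\neq r,\ j\neq s.\label{eq:z8}
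\end{align}
The algebra $A_n(0)$ is the universal unital $C^*$-algebra for these relations.
It exists because they force $\|z_{i,j}\|\leq1$; see (\ref{eq:norm}) below.

\subsection{The limiting representations}
Put $v_{i,j}=(-q)^{-(j-i)_+}u_{i,j}$. As $q\to0+$, the operator
$\psi^{(q)}_{s_i}(v_{k,l})$ converges in norm to
\begin{equation}\label{eq:elem}
Z^{(i)}_{k,l}=\begin{cases}
S&\text{if } k=l=i,\\
S^*&\text{if } k=l=i+1,\\
P_0&\text{if } \{k,l\}=\{i,i+1\},\\
\delta_{k,l}&\text{otherwise.}
\end{cases}
\end{equation}
The next result, due to Giri \& Pal, is needed to state the theorems. We
include a proof for completeness.

\begin{proposition}\label{pr:lim}
The norm limits
$\psi_{\lambda,\omega}(z_{i,j})=\lim_{q\to0+}\psi^{(q)}_{\lambda,\omega}(v_{i,j})$
exist and define a representation $\psi_{\lambda,\omega}$ of $A_n(0)$. For
$t\leq j$ one has
\begin{equation}\label{eq:rec}
\psi_{\lambda,\omega s_i}(z_{t,j})=
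\sum_{k=t}^{j}\psi_{\lambda,\omega}(z_{t,k})\otimes Z^{(i)}_{k,j}.
\end{equation}
\end{proposition}
\prf
In $\Delta_q(v_{t,j})$, the coefficient of $v_{t,k}\otimes v_{k,j}$ is $-q$
raised to the power $(k-t)_++(j-k)_+-(j-t)_+$. This is the distance from $k$ to
the interval with endpoints $t$ and $j$. Existence of the limits and
(\ref{eq:rec}) follow by induction on the length of the word.

Since $(j-i)_+$ counts the integers $t$ with $i\leq t<j$, for $i<k$ and $j<l$
we have $(l-i)_++(j-k)_+-(j-i)_+-(l-k)_+=d$. So (\ref{eq:q2}) reads
\[
[v_{i,j},v_{k,l}]=(1-q^2)(-q)^{d-1}v_{i,l}v_{k,j},
\]
which gives (\ref{eq:z3}--\ref{eq:z5}) in the limit. Next,
$v_{r,s}^*=(-q)^{-(r-s)_+}D_q^{r,s}$. Written in the $v_{i,j}$, the term of
$D_q^{r,s}$ indexed by $\sigma$ has coefficient
$(-q)^{\ell(\sigma)+e(\sigma)}$, where $e(\sigma)$ is the sum of $(j-i)_+$ over
its factors. The differences $j-i$ add up to $r-s$, so
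$e(\sigma)\geq(r-s)_+$, and equality holds for $\sigma=\mathrm{id}$. Only that
term survives in the limit, and we get (\ref{eq:z7}). In the same way $D_q=1$
gives (\ref{eq:z6}). The other relations are immediate from (\ref{eq:q1}) and
(\ref{eq:q3}).
\qed

\section{Irreducible representations}
Let $n\geq1$. For $n=2$, the following two statements make up the main theorem
of \cite{GP1}, where one reduced word is fixed for each permutation.

\begin{theorem}\label{th:1}
For $\lambda\in(S^1)^n$ and every reduced word $\omega$, the representation
$\psi_{\lambda,\omega}$ is irreducible. Two such representations
$\psi_{\lambda,\omega}$ and $\psi_{\lambda',\omega'}$ are equivalent if and
only if $\lambda=\lambda'$ and the words $\omega,\omega'$ represent the same
permutation.
\end{theorem}

\begin{theorem}\label{th:2}
Every irreducible representation of $A_n(0)$ is equivalent to
$\psi_{\lambda,\omega}$ for some $\lambda\in(S^1)^n$ and some reduced word
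$\omega$.
\end{theorem}

\begin{remark}\rm
Proposition~\ref{pr:exist} also produces a rank one projection in the image of
each irreducible representation. The image therefore contains all compact
operators, which recovers the fact (\cite{GP1}, \cite{GP2}) that $A_n(0)$ is of
type~I.
\end{remark}

\section{Proof of Theorems~\ref{th:1} and~\ref{th:2}}
The letters $I,J,L,M$ will denote subsets of $[n+1]$. Let $\cB$ be the unital
algebra generated by the $a_J$, without their adjoints. For $|L|=|J|$, write
$L\succeq J$ if, when the two complements are listed in increasing order, each
entry for $L$ is at most the corresponding entry for $J$. This is a partial
order on the sets of size $k$, with least element $[k]$.

\subsection{Partial isometries}
We begin with the exchange rule.

\begin{lemma}\label{lm:ex}
Let $|I|<r$ and $l\leq r$. If $l\in I$, then $a_Iz_{r,l}=0$. If $l\notin I$,
then
\[
a_Iz_{r,l}=\sum_{l^-<m\leq l}z_{r,m}\,a_{(I\cup\{l\})\setminus\{m\}},
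\]
where $l^-\geq0$ is the largest integer less than $l$ that is not in $I$.
\end{lemma}
\prf
We use induction on $p=|I|$, the case $p=0$ being trivial. Let $j=\max I$ and
$I'=I\setminus\{j\}$, so that $a_I=a_{I'}z_{p,j}$. If $l=j$, the product
vanishes by (\ref{eq:z1}). If $l<j$, then $z_{p,j}$ commutes with $z_{r,l}$ by
(\ref{eq:z2}), and we multiply the statement for $I'$ on the right by
$z_{p,j}$. If $l>j+1$, then $z_{r,l}$ commutes with every factor of $a_I$ by
(\ref{eq:z5}), and $l^-=l-1$. Finally, if $l=j+1$, then (\ref{eq:z4}),
(\ref{eq:z2}) and (\ref{eq:z5}) give
\[
a_Iz_{r,l}=z_{r,l}a_I+a_{I'}z_{r,j}z_{p,l}.
\]
The first summand is the term $m=l$. The statement for $a_{I'}z_{r,j}$ turns
the second into the sum of the terms with $l^-<m\leq j$.
\qed

\begin{lemma}\label{lm:ac}
Let $|I|\leq|J|$. Then $a_Ic_J$ is a sum of products $c_La_M$, and it is zero
unless $I\subseteq J$. Moreover,
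\begin{equation}\label{eq:ac}
a_Jc_J=\sum_{L\succeq J}c_La_L .
\end{equation}
\end{lemma}
\prf
Let $k=|J|$. Use Lemma~\ref{lm:ex} to move $a_I$ past the factors $z_{r,l_r}$
of $c_J$, for $r=k+1,\dots,n+1$ in turn. The result is a sum of terms
\[
z_{k+1,m_{k+1}}\cdots z_{n+1,m_{n+1}}\,a_M .
\]
In each term the index set of $a$ starts as $I$, and step $r$ adds $l_r$ to it
and then removes some $m_r\leq l_r$. Earlier steps involve only indices less
than $l_r$. Hence all terms vanish if some $l_r$ lies in $I$, that is, if
$I\not\subseteq J$.

After step $r$ the index set omits $m_r$, and $m_r<l_{r+1}$. Thus
$m_r\leq l_{r+1}^-<m_{r+1}$, so the product of the $z_{r,m_r}$ is some $c_L$.

If $I=J$, the complement of the index set just before step $r$ is
$\{m_{k+1},\dots,m_{r-1},l_r,\dots,l_{n+1}\}$. Then $l_r^-=m_{r-1}$, where
$m_k=0$. So every increasing sequence with $1\leq m_r\leq l_r$ occurs exactly
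once, and $M$ is its complement. This is (\ref{eq:ac}).
\qed

\begin{proposition}\label{pr:rel}
Each $a_J$ is a partial isometry with $a_J^*=c_J$, and the following hold.
\begin{enumerate}
\item[(a)] $a_Ja_J^*=\sum_{L\succeq J}a_L^*a_L$, and
$\sum_{|L|=k}a_L^*a_L=1$ for each $k$.
\item[(b)] Let $|I|\leq|J|$. If $I\subseteq J$, then $a_I$ and $a_J$ commute.
Otherwise $a_Ja_I^*=0$.
\item[(c)] The products $b^*b'$ with $b,b'\in\cB$ span a dense subspace of
$A_n(0)$.
\end{enumerate}
\end{proposition}
\prf
Lemma~\ref{lm:ex} with $I=[r-1]$ and $l=r$ gives
$a_{[r]}=\sum_{s\leq r}z_{r,s}a_{[r]\setminus\{s\}}$. Multiplying on the right
by $c_{[r]}$ and using (\ref{eq:z6}) and (\ref{eq:z7}), we obtain, by algebra
alone,
\begin{equation}\label{eq:norm}
1=\sum_{s\leq r}z_{r,s}z_{r,s}^* .
\end{equation}
So the $z_{r,s}$ with $s\leq r$ are contractions. By (\ref{eq:z7}), the adjoint
of any other generator is a product of these, so it too is a contraction.

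By (\ref{eq:z6}), the case $J=[k]$ of (\ref{eq:ac}) says that
$\sum_{|L|=k}c_La_L=1$. Fix $J$ of size $k$ and write $a=a_J$, $c=c_J$.
Multiplying this identity by $a$ on the left, or by $c$ on the right, and using
Lemma~\ref{lm:ac}, we get $aca=a$ and $cac=c$. For contractions this is known
to imply $c=a^*$ (cf.\ \cite{Mbe}). Indeed, $p=ca$ and $ac$ are contractive
idempotents, hence projections, and
\[
p=a^*c^*ca\leq a^*a=pa^*ap\leq p .
\]
Thus $a^*a=ca$ is a projection, and $a^*=(aca)^*=a^*ac=cac=c$.

Part (a) and the second half of (b) now follow from Lemma~\ref{lm:ac}. If
$I\subseteq J$, no factor of $a_I$ shares a row or a column with a factor of
$c_J$, so $a_I$ commutes with $c_J^*=a_J$ by (\ref{eq:z8}).

By Lemma~\ref{lm:ac}, $a_Ia_J^*$ is a sum of products $a_L^*a_M$ when
$|I|\leq|J|$. Taking adjoints shows the same when $|I|>|J|$. We can therefore
move all adjoints to the left in any word in the $a_J$ and $a_J^*$, and so the
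span in (c) is a $*$-algebra. It contains the generators by (\ref{eq:z7}).
\qed

\subsection{Highest weight vectors}
Let $\pi$ be a representation of $A_n(0)$ on $\cH$. We often write $x\xi$ for
$\pi(x)\xi$. Since
$\langle\eta,b^*b'\xi\rangle=\langle b\eta,b'\xi\rangle$,
Proposition~\ref{pr:rel}(c) gives, for $\cB$-invariant subspaces $\cK$ and
$\cK'$ of $\cH$,
\begin{equation}\label{eq:perp}
\cK\perp\cK'\quad\Longrightarrow\quad \pi(A_n(0))\cK\perp\cK' .
\end{equation}

Permutations $w\in\mathscr S_{n+1}$ correspond bijectively to chains
$J_1\subset\dots\subset J_n$ with $|J_k|=k$, through $J_k=w^{-1}[k]$. Call a
unit vector $\xi$ a \emph{highest weight vector} of \emph{weight}
$(\lambda,w)\in(S^1)^n\times\mathscr S_{n+1}$ if
\[
a_{J_k}\xi=\lambda_k\xi,\qquad 1\leq k\leq n.
\]
For such a vector, the identity $\sum_{|L|=k}a_L^*a_L=1$ gives first, by
comparing norms, and then directly,
\begin{equation}\label{eq:hw}
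a_L\xi=0\quad(|L|=k,\ L\neq J_k),\qquad\qquad a_{J_k}^*\xi=\bar\lambda_k\xi .
\end{equation}
In particular $\xi$ has only one weight. Also $a_\emptyset=a_{[n+1]}=1$, so
$b\xi=\varphi(b)\xi$ for all $b\in\cB$, where the character $\varphi$ depends
only on the weight.

For $n=2$, the nontrivial $a_J$ are $z_{1,1},z_{1,2},z_{1,3}$ and
$z_{3,3}^*,z_{3,2}^*,z_{3,1}^*$. The definition then asks that
$z_{1,j}\xi=\lambda_1\xi$ and $z_{3,l}^*\xi=\lambda_2\xi$ for one of the six
pairs $j\neq l$.

\begin{proposition}\label{pr:uniq}
Suppose $\pi$ has a cyclic highest weight vector $\xi$. Then every highest
weight vector is a multiple of $\xi$, the representation $\pi$ is irreducible,
and the weight of $\xi$ determines $\pi$ up to equivalence.
\end{proposition}
\prf
Let $\xi$ have weight $(\lambda,w)$ and let $\eta$ be a highest weight vector.
If the weight of $\eta$ is different, then $a_{J_k}\eta=\mu\eta$ for some $k$
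and some scalar $\mu\neq\lambda_k$, possibly zero. By (\ref{eq:hw}),
$\mu\langle\xi,\eta\rangle=\lambda_k\langle\xi,\eta\rangle$, so $\eta\perp\xi$.
As $\xi$ is cyclic, this contradicts (\ref{eq:perp}). Hence the weights agree.
Then $\eta-\langle\xi,\eta\rangle\xi$ spans a $\cB$-invariant subspace
orthogonal to $\xi$, and it is zero by (\ref{eq:perp}).

A unitary in the commutant of $\pi$ takes $\xi$ to a highest weight vector,
hence to a multiple of $\xi$, and so it is a scalar. Thus $\pi$ is irreducible.
Finally, $\langle\xi,b^*b'\xi\rangle=\overline{\varphi(b)}\varphi(b')$. By
Proposition~\ref{pr:rel}(c), the weight determines the vector state of $\xi$,
and $\pi$ is the GNS representation of that state.
\qed

\begin{proposition}\label{pr:exist}
Every irreducible representation $\pi$ has a highest weight vector, and the
projection onto its span belongs to $\pi(A_n(0))$.
\end{proposition}
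\prf
We construct sets $\emptyset=J_0\subset J_1\subset\dots\subset J_n$ with
$|J_k|=k$ and nonzero closed subspaces
$\cH=\cH_0\supseteq\dots\supseteq\cH_n$ such that
\begin{enumerate}
\item[(i)] $\cH_k$ reduces $a_J$ whenever $J\supseteq J_k$ or
$J\in\{J_0,\dots,J_k\}$,
\item[(ii)] $a_{J_k}$ is unitary on $\cH_k$.
\end{enumerate}
Both conditions are trivial for $k=0$. Suppose they hold for some $k<n$. By
Proposition~\ref{pr:rel}(a), there is a set $J$ of size $k+1$ with
$a_J\cH_k\neq0$. Let $J_{k+1}$ be a $\succeq$-maximal such set. Since
$\cH_k=a_{J_k}^*\cH_k$, Proposition~\ref{pr:rel}(b) forces
$J_k\subset J_{k+1}$. Hence $\cH_k$ reduces $a_{J_{k+1}}$, and the restriction
$T$ is a nonzero partial isometry. Maximality and Proposition~\ref{pr:rel}(a)
give $TT^*=T^*T$. So $T$ is unitary on
\[
\cH_{k+1}:=\operatorname{ran}T=\cH_k\ominus\ker T .
\]
If $J\supseteq J_{k+1}$ or $J\in\{J_0,\dots,J_{k+1}\}$, then $\cH_k$ reduces
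$a_J$, and the restriction commutes with $T$ by Proposition~\ref{pr:rel}(b). It
therefore preserves both $\operatorname{ran}T$ and $\ker T$. This proves (i)
for $k+1$.

On $\cH_n$, the operators $a_{J_1},\dots,a_{J_n}$ are commuting unitaries, and
the other $a_J$ with $1\leq|J|\leq n$ vanish by Proposition~\ref{pr:rel}(a). If
$\dim\cH_n>1$, the spectral theorem splits $\cH_n$ into two nonzero orthogonal
subspaces invariant under these unitaries, and hence under $\cB$. By
(\ref{eq:perp}) this contradicts irreducibility. So $\cH_n$ is spanned by a
highest weight vector. By construction, the projection onto $\cH_n$ is
$\pi(a_{J_n}^*a_{J_n}\cdots a_{J_1}^*a_{J_1})$.
\qed

\begin{proposition}\label{pr:model}
Let $\omega$ be a reduced word for $w$. Then $e_0\otimes\dots\otimes e_0$ is a
cyclic highest weight vector of weight $(\lambda,w)$ for
$\psi_{\lambda,\omega}$.
\end{proposition}
\prf
For the empty word the space is $\mathbb C$, the vector is $1$, and $a_{[k]}$
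acts as $\lambda_k$. Suppose the statement holds for
$\pi=\psi_{\lambda,\omega}$ on $\cH$, with vector $\xi$, and let $\omega s_i$
be reduced. Put $\pi'=\psi_{\lambda,\omega s_i}$. Say that $J$ is
\emph{movable} if $i\in J$ and $i+1\notin J$. Multiplying out (\ref{eq:rec}),
with the entries (\ref{eq:elem}), gives
\begin{equation}\label{eq:step}
\begin{aligned}
\pi'(a_J)&=\pi(a_J)\otimes1 &&\text{if } s_iJ=J,\\
\pi'(a_J)&=\pi(a_J)\otimes S &&\text{if $J$ is movable},\\
\pi'(a_{s_iJ})&=\pi(a_{s_iJ})\otimes S^*+\pi(a_J)\otimes P_0
  &&\text{if $J$ is movable}.
\end{aligned}
\end{equation}
The first line uses $SS^*=1$ and $SP_0=0$ when $i,i+1\in J$. Every subset of
$[n+1]$ is covered by one of the three lines.

As $\omega s_i$ is reduced, $w(i)<w(i+1)$. So each $J_k=w^{-1}[k]$ is either
fixed by $s_i$ or movable, and in the latter case $\pi(a_{s_iJ_k})\xi=0$ by
(\ref{eq:hw}). In both cases (\ref{eq:step}) gives
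$\pi'(a_{s_iJ_k})(\xi\otimes e_0)=\lambda_k\,\xi\otimes e_0$. Thus
$\xi\otimes e_0$ is a highest weight vector of weight $(\lambda,ws_i)$.

Let $\cM$ be the closed $\pi'$-invariant subspace generated by
$\xi\otimes e_0$, and consider the closed subspace
$\cK=\{\eta\in\cH:\eta\otimes\ell^2(\mathbb N)\subseteq\cM\}$. For $k=w(i)$ the
set $J_k$ is movable, so
$\pi'(a_{J_k}^*)^m(\xi\otimes e_0)=\bar\lambda_k^m\,\xi\otimes e_m$. Hence
$\xi\in\cK$. For $\eta\in\cK$, $J$ movable and $m\geq0$, the space $\cM$
contains
\begin{align*}
\pi'(a_{s_iJ}^*)(\eta\otimes e_0)&=\pi(a_J^*)\eta\otimes e_0,\\
\pi'(a_J^*)(\eta\otimes e_m)&=\pi(a_J^*)\eta\otimes e_{m+1},\\
\pi'(a_{s_iJ}^*)(\eta\otimes e_{m+1})&=\pi(a_{s_iJ}^*)\eta\otimes e_m .
\end{align*}
Together with the first line of (\ref{eq:step}), this shows that $\cK$ is
invariant under every $\pi(a_L^*)$. So $\cK$ contains
$\pi(b^*b')\xi=\varphi(b')\pi(b^*)\xi$ for all $b,b'\in\cB$. As $\xi$ is
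cyclic, Proposition~\ref{pr:rel}(c) gives $\cK=\cH$. Therefore
$\xi\otimes e_0$ is cyclic.
\qed

\medskip
\noindent{\it Proof of Theorems~\ref{th:1} and~\ref{th:2}\/}:
Let $\omega$ be a reduced word for $w$. By Propositions~\ref{pr:model}
and~\ref{pr:uniq}, $\psi_{\lambda,\omega}$ is irreducible, all its highest
weight vectors have weight $(\lambda,w)$, and this weight determines it up to
equivalence. Since a unitary equivalence preserves weights,
Theorem~\ref{th:1} follows. By Proposition~\ref{pr:exist}, any irreducible
representation $\pi$ has a highest weight vector, of some weight $(\lambda,w)$,
and this vector is cyclic. By Propositions~\ref{pr:uniq} and~\ref{pr:model},
$\pi$ is equivalent to $\psi_{\lambda,\omega}$ for any reduced word $\omega$
for $w$.
\qed

\end{document}
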